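\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ind}{\mathop{\raisebox{-.2ex}{\ooalign{\hss$|$\hss\cr$\smile$}}}\nolimits}
\newcommand{\C}{\mathfrak C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cont}{\mathfrak c}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\na}{\subseteq_{na}}
\newcommand{\bp}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Corollary}[Theorem]{Corollary}
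\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Iterated Schr\"oder-Bernstein properties and the Main Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each ordinal $\alpha$, and for $\alpha=\infty$, we consider a Schr\"oder-Bernstein property $\SB_\alpha$, obtained by iterating $\alpha$ times the requirement that an elementary embedding have local inverses. We prove that a countable complete theory has $\SB_\alpha$ if and only if it is classifiable of depth at most $\alpha$. These properties therefore detect the Main Gap and compute the depth. We also prove that a countable theory has the ordinary Schr\"oder-Bernstein property after naming countably many constants if and only if it is classifiable and non-multidimensional, and that naming $\acl^{eq}(\emptyset)$ need not suffice. This answers a question of Goodrick and Laskowski.
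\end{abstract}

\section{Introduction}

Two sets that inject into each other have the same cardinality. A complete theory $T$ has the {\em Schr\"oder-Bernstein (SB) property\/} if its models behave in the same way: whenever each of $M$ and $N$ embeds elementarily into the other, $M\cong N$.

Goodrick and Laskowski \cite{GL2} proposed SB as a test of how well the models of a theory are understood. The natural standard of comparison is Shelah's classification theory \cite{Sh}. A countable theory is {\em classifiable\/} if it is superstable with NDOP and NOTOP. Its models are then determined by trees of countable submodels, and the {\em depth\/} $\dep(T)$ bounds the ranks of these trees. The Main Gap theorem says that $T$ has fewer than $2^\kappa$ models in some uncountable cardinal $\kappa$ exactly when it is classifiable and its depth is an ordinal.

The SB property sees only the bottom of this hierarchy, namely the non-multidimensional (nmd) theories, which have depth $1$. Nurmagambetov \cite{Nur} showed that an $\omega$-stable theory has SB just in case it is nmd, and Goodrick \cite{Goo} proved the following.

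\begin{Theorem}\label{goodrick}
A countable complete theory with the SB property is classifiable and nmd.
\end{Theorem}

The converse fails, but it can be repaired with constants. For a countable weakly minimal theory it is enough to name $\acl^{eq}(\emptyset)$ \cite{GL1}. For any superstable nmd theory it is enough to name an a-saturated model \cite[Theorem 4.2]{GL2}. That may take continuum many constants, and it erases the distinction between OTOP and NOTOP. Question 4.3 of \cite{GL2} asks which sets of constants suffice for a classifiable nmd theory.

We take up that question together with a broader one: is there a Schr\"oder-Bernstein theorem for {\em every\/} classifiable theory, and does it characterize them?

For the first, Theorem~\ref{countable} shows that any set containing an $na$-substructure of the monster model suffices. In particular a countable set does, and the existence of such a countable set characterizes the classifiable nmd theories. Example~\ref{pgroups} shows that $\acl^{eq}(\emptyset)$ may not suffice. It also refutes the characterization of SB conjectured in \cite[Conjecture 2.1]{Goo}.

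For the second, we ask that an embedding $f:M\to N$ be invertible on suitable countable submodels by embeddings $N\to M$, that these be locally invertible in turn, and so on for $\alpha$ steps. We call such an $f$ {\em $\alpha$-split\/} (Definition~\ref{split}), and we say that $T$ has $\SB_\alpha$ if models joined by an $\alpha$-split embedding are isomorphic. The definition mentions neither forking nor dimension. Our main result, Theorem~\ref{main}, is that for every countable complete $T$,
\[
T\text{ has }\SB_\alpha\quad\Longleftrightarrow\quad T\text{ is classifiable and }\dep(T)\le\alpha .
\]
Thus $\SB_\infty$ is equivalent to classifiability, and $T$ has few models if and only if it has $\SB_\alpha$ for some ordinal $\alpha$. We do not characterize the unmodified SB property, which is strictly stronger than $\SB_1$.

The theory of an equivalence relation with infinitely many classes, all infinite, shows how the iteration works. Let $M$ have $\aleph_1$ countable classes and $\aleph_2$ classes of size $\aleph_2$, and let $N$ have $\aleph_2$ further countable classes. The inclusion $M\to N$ can be inverted on any countable set, by hiding the new classes inside large ones. So $\SB_1$ fails. On the other hand, a $1$-split embedding preserves the size of each class. A $2$-split embedding provides such maps in both directions, so the two models have equally many classes of each size. Hence $\SB_2$ holds, and the depth is indeed $2$.

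The idea of iterating bi-embeddability over parameters comes from the $\alpha$-ary Schr\"oder-Bernstein properties of Ulrich and Shelah \cite{Ul,SU}. Those use finite tuples and were designed to study the Borel complexity of countable structures. Our positive results combine the decomposition theorem of Shelah and Buechler \cite{SB} with the classical proof of the Schr\"oder-Bernstein theorem. Our negative results adapt Shelah's constructions from linear orders and from labeled trees. The additional work there is to make nonisomorphic models locally invertible copies of each other.

Section~2 collects the tools, and Section~3 treats expansions by constants. Section~4 proves $\SB_{\dep(T)}$ for classifiable $T$. Section~5 refutes $\SB_\infty$ for all other theories, and Section~6 shows that the depth is the exact bound.

{\bf Throughout, $T$ is a countable complete theory with infinite models, and all embeddings of models are elementary.} We work in $T^{eq}$, inside a monster model $\C$, and write $T_A$ for the expansion by constants for $A$. We use the calculus of orthogonality and domination from \cite{Pil,Sh} freely. An {\em a-model\/} is an a-saturated model, $K[a]$ is the a-prime model over $Ka$, and $\cont=2^{\aleph_0}$. The symbol $\infty$ lies above all ordinals, with the convention $\infty<\infty$.

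\section{Pregeometries and $na$-substructures}

An {\em embedding\/} of pregeometries is an injection that preserves both independence and dependence. The first lemma is Banach's form \cite{Ban} of the Schr\"oder-Bernstein theorem, with bases in place of sets. A much more general result for matroids is due to Jo\'o \cite{Joo}.

\begin{Lemma}\label{banach}
Let $f:P\to Q$ and $g:Q\to P$ be embeddings of pregeometries. There are $X\subseteq P$ and $Y\subseteq Q$ such that $X\sqcup gY$ is a basis of $P$ and $fX\sqcup Y$ is a basis of $Q$.
\end{Lemma}

\bp Let $Y_0$ be a basis of $Q$ over $fP$, and put $Y_n=(fg)^nY_0$ and $Y=\bigcup_nY_n$. The set $Y_n$ is independent over $(fg)^nfP$, which contains $Y_m$ for all $m>n$. Hence $Y$ is independent. Extend $gY$ to a basis $X\sqcup gY$ of $P$. Then $fX\sqcup fgY$ is a basis of $fP$, so $fX\sqcup fgY\sqcup Y_0=fX\sqcup Y$ is a basis of $Q$.
\ep

We apply this to the realizations of the regular types in a single nonorthogonality class, which form a pregeometry under forking. A union of independent sets from different classes is again independent.

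\begin{Definition}{\em
$M$ is an {\em $na$-substructure\/} of $N$, written $M\na N$, if $M\preceq N$ and the following holds: for every finite $F\subseteq M$, each formula over $M$ with a solution in $N\setminus M$ has a solution in $M\setminus\acl(F)$.}
\end{Definition}

This relation is transitive, and $M\na N$ implies $M\na N'$ whenever $M\preceq N'\preceq N$. By a L\"owenheim-Skolem argument, every countable subset of $N$ lies in a countable $na$-substructure of $N$. An $\aleph_0$-saturated model is an $na$-substructure of each of its extensions. The next fact is from \cite{SB}; see also \cite[Section 8.3]{Pil}.

\begin{Fact}\label{nafacts}
Let $T$ be superstable.
\begin{enumerate}
\item If $M\prec N$ and $M\ne N$, then $N$ realizes a regular type over $M$.
\item If $M\na N$ and $M\subseteq A\subseteq N$, then there is $M'\na N$ of size $|A|$ that contains $A$ and is dominated by $A$ over $M$.
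\item Suppose $M\preceq M'\preceq N$ and $M\na N$. If $N$ realizes a regular type over $M'$ that is nonorthogonal to $M$, then some $a\in N$ has $\tp(a/M)$ regular and $a\ind_MM'$.
\end{enumerate}
\end{Fact}

Trees have height at most $\omega$, and $\eta^-$ is the predecessor of $\eta$. A tree of models $(M_\eta)$ is {\em normal\/} if the successors of each $M_\eta$ are independent over it and, unless $\eta$ is the root, their types over $M_\eta$ are orthogonal to $M_{\eta^-}$. A {\em decomposition\/} in $N$ is a normal tree of countable $na$-substructures of $N$, each of weight one over its predecessor. We quote the results of \cite{Sh,SB} in the form given in \cite[Theorem 2.3]{HHL}.

\begin{Fact}\label{trees}
Normal trees are independent. If $T$ is classifiable, there is a prime model over every independent tree of models, and every model is prime and minimal over each maximal decomposition in it.
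\end{Fact}

Let $T$ be superstable with NDOP. If $p$ is regular, $K$ is an a-model on which $p$ is based, and $a$ realizes $p|K$, then
\[
\dep(p)=\sup\{\dep(q)+1:\ q\in S(K[a])\text{ is regular and }q\perp K\}.
\]
This is an ordinal or $\infty$, and it depends only on the nonorthogonality class of $p$ \cite[X.4]{Sh}. We put $\dep(T)=\sup_p(\dep(p)+1)$, so that nmd theories have depth $1$, as in \cite{HHL}.

\begin{Lemma}\label{drop}
Let $T$ be superstable with NDOP. Suppose that $p=\tp(a/M_0)$ is regular and that the model $M_1\supseteq M_0a$ is dominated by $a$ over $M_0$.
\begin{enumerate}
\item If $q\in S(M_1)$ is regular and $q\perp M_0$, then $\dep(q)<\dep(p)$.
\item If $\dep(p)=0$, $M_1\preceq N$ and $M_0\na N$, then $M_1\na N$.
\end{enumerate}
\end{Lemma}

\bp (1) Take an a-model $K\supseteq M_0$ with $K\ind_{M_0}M_1$. Then $q\perp K$. The type $q$ is based on a finite $d\in M_1$. Since $d$ is dominated by $a$ over $K$, it lies in some copy of $K[a]$.

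(2) By Fact~\ref{nafacts}(2), choose $M'\na N$ containing $M_1$ and dominated by it over $M_0$. If $M'\ne M_1$, then $M'$ realizes a regular type over $M_1$, which is nonorthogonal to $M_0$ by (1). Fact~\ref{nafacts}(3) gives an element of $M'\setminus M_0$ independent from $M_1$ over $M_0$, contradicting domination.
\ep

\section{The SB property over a countable set}

\begin{Proposition}\label{overna}
Suppose $T$ is classifiable and nmd. If $A$ contains an $na$-substructure of $\C$, then $T_A$ has the SB property.
\end{Proposition}

\bp Choose a countable $M_0\na\C$ inside $A$. Let $M$ and $N$ contain $A$, and let $f:M\to N$ and $g:N\to M$ be embeddings over $A$.

For each nonorthogonality class of regular types over $M_0$, consider the elements $a\in M$ whose type over $M_0$ is in the class and which satisfy $a\ind_{M_0}A$. They form a pregeometry under forking over $A$, as do the corresponding elements of $N$. Apply Lemma~\ref{banach} to $f$ and $g$ in each class, and let $X\subseteq M$ and $Y\subseteq N$ be the unions of the resulting sets.

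By Fact~\ref{nafacts}(2), choose the following models, with all domination over $M_0$:
\begin{itemize}
\item $M_A\preceq M$ containing $A$ and dominated by $A$;
\item for $a\in X$, a model $M_a\preceq M$ containing $M_0a$ and dominated by $a$;
\item for $b\in Y$, a model $N_b\preceq N$ containing $M_0b$ and dominated by $b$.
\end{itemize}
The models $M_A$, $M_a$, $gN_b$ are independent over $M_0$, and so are $fM_A$, $fM_a$, $N_b$. By stationarity, the map $j$ that agrees with $f$ on $M_A$ and on each $M_a$, and with $g^{-1}$ on each $gN_b$, is elementary. By Fact~\ref{trees}, it extends to an isomorphism $M'\to N'$ between elementary submodels of $M$ and $N$.

Suppose $M'\ne M$. Then $M$ realizes a regular type over $M'$, which is nonorthogonal to $M_0$ because $T$ is nmd. By Fact~\ref{nafacts}(3), some $a\in M$ is regular over $M_0$ and independent from $M'$ over $M_0$. This is impossible, since $M'$ contains $A$ and a basis for the class of $a$. So $M'=M$, and likewise $N'=N$. The isomorphism fixes $A$ pointwise.
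\ep

\begin{Theorem}\label{countable}
The following are equivalent:
\begin{enumerate}
\item $T_A$ has the SB property for some countable $A$;
\item $T_A$ has the SB property for every $A$ containing an $na$-substructure of $\C$;
\item $T$ is classifiable and nmd.
\end{enumerate}
\end{Theorem}

\bp $3\Rightarrow2$ is Proposition~\ref{overna}, and $2\Rightarrow1$ holds because $\C$ has a countable $na$-substructure.

$1\Rightarrow3$: By Theorem~\ref{goodrick}, $T_A$ is classifiable and nmd. So $T$ is superstable and nmd, and hence has NDOP. By \cite[Sections 1 and 2]{LU}, a countable superstable theory has NOTOP if and only if every $\ell$-isolated type over $M_1\cup M_2$ is isolated, whenever $M_1$ and $M_2$ are models independent over a common submodel $M_0$. Moreover, it is enough to check this for triples of a-models. An a-model $M_0$ contains a copy of the countable set $A$, so the condition for $T_A$ gives the condition for $T$.
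\ep

Call a nonalgebraic type $q\in S(M)$ {\em wandering\/} if its images under the powers of some automorphism of $M$ are pairwise almost orthogonal. Goodrick \cite[Conjecture 2.1]{Goo} conjectured that SB is equivalent to being classifiable with no wandering types.

\begin{Example}\label{pgroups}
There is a countable, classifiable, nmd theory $T$ with $\acl^{eq}(\emptyset)=\dcl^{eq}(\emptyset)$ and no wandering types that has $2^{\cont}$ pairwise bi-embeddable, pairwise nonisomorphic models.
\end{Example}

\bp We use standard facts on abelian groups from \cite{Fuchs} and on pp-formulas from \cite{Prest}. Fix a prime $p$, and regard an abelian $p$-group $G$ as a structure with one sort for each $G[p^k]$. The $p$-groups whose Ulm invariants at the finite ordinals all equal $1$ are the models of a complete theory $T_0$, in which the elementary embeddings are the pure ones. Let $T$ be $T_0$ with $\acl^{eq}(\emptyset)$ named. The reduced part of any model has size at most $\cont$, so $T$ has at most $2^\cont$ models in each cardinal above $\cont$. Hence $T$ is classifiable and nmd.

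A type $q$ over a model $M$ of $T$ is the translate, by some $m\in M$, of a generic type of a pp-definable group. Every automorphism $\sigma$ of $M$ fixes that generic type. So if $a$ realizes $q$, then $a-m+\sigma(m)$ realizes $\sigma(q)$. Thus there are no wandering types.

By the theorems of Zippin and Ulm, there is a countable reduced $p$-group $F$ of length $\omega^2$ with all its Ulm invariants equal to $1$, and there is an isomorphism $\varphi:F\to p^\omega F$. Then $\varphi^nF=p^{\omega n}F$. Let $\widehat F$ be the torsion subgroup of $\varprojlim F/\varphi^nF$, a reduced group of size $\cont$. Since $\varphi^{n+1}F\subseteq p^k\varphi^nF$ for all $n$ and $k$, the subgroup $F$ is pure in $\widehat F$ and $\widehat F/F$ is divisible. The map $h=1+\varphi$ is an automorphism of $\widehat F$, with inverse $\sum_n(-\varphi)^n$, and $hF\subseteq F$.

We check that $h|_F$ fixes $\acl^{eq}(\emptyset)$. It is enough to show that $\varphi(\psi(F))\subseteq\psi'(F)$ whenever $\psi'\subseteq\psi$ are pp-definable groups of finite index. In an $\aleph_1$-saturated extension $F^*$, the subgroup $D=p^\omega F^*$ is divisible and contains $\varphi F$. As $F\oplus D^{(\omega)}$ is also a model of $T_0$, we have $\psi(D)=\psi'(D)$. Therefore $\varphi(\psi(F))\subseteq\psi'(D)\cap F\subseteq\psi'(F)$.

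Fix a nonzero $s\in F[p]$. The map $u\mapsto u(\varphi)s$ embeds $\Fp[[z]]$ into $\widehat F[p]$. Since $\Fp[[z]]$ has rank $\cont$ over $\Fp[z]$ and $F$ is countable, there are $x_i\in\widehat F[p]$, for $i<\cont$, such that all the $h^nx_i$ are linearly independent modulo $F$. Choose subgroups $C_i\cong\Z(p^\infty)$ of $\widehat F/F$ containing $x_i+F$. For $S\subseteq\cont$, let $N_S$ be the preimage in $\widehat F$ of
\[
\bigoplus_{i\in S}C_i\ \oplus\bigoplus_{i<\cont,\ n\ge1}h^nC_i .
\]
The groups $N_S$ are distinct and pure in $\widehat F$, and each is an elementary extension of $F$. They are pairwise bi-embeddable as models of $T$, because $hN_{\cont}\subseteq N_\emptyset\subseteq N_S\subseteq N_\cont$.

Finally, $N_S/F$ is divisible and $\widehat F$ is reduced, so a homomorphism $N_S\to\widehat F$ is determined by its restriction to $F$. Each $N_S$ is therefore isomorphic to at most $\cont$ of the others.
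\ep

The sorts in this example can be replaced by unary predicates, at the cost of one more trivial dimension.

\section{Split embeddings in classifiable theories}

\begin{Definition}\label{split}{\em
Let $f:M\to N$ be an embedding, let $A\subseteq M$ be countable, and let $\alpha$ be an ordinal.
\begin{enumerate}
\item $f$ is {\em strongly $\alpha$-split\/} if for every countable $B\subseteq M$ and every $\beta<\alpha$, there is a strongly $\beta$-split $g:N\to M$ such that $gf$ is the identity on $B$.
\item $f$ is {\em $\alpha$-split over $A$\/} if for every finite $a\in M$ there is a countable $M'\na M$ containing $Aa$ with the following property. For every $\beta<\alpha$, the map $f$ is $\beta$-split over $M'$, and there is $g:N\to M$, $\beta$-split over $fM'$, such that $gf$ is the identity on $M'$.
\end{enumerate}
We omit $A$ when it is empty. An embedding is (strongly) {\em $\infty$-split\/} if it is (strongly) $\alpha$-split for every ordinal $\alpha$. The theory $T$ has $\SB_\alpha$ if $M\cong N$ whenever there is an $\alpha$-split embedding $M\to N$.}
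\end{Definition}

Every embedding is strongly $0$-split. Both conditions are preserved when $\alpha$ decreases, and (2) is preserved when $A$ shrinks. By induction, a strongly $\alpha$-split embedding is $\alpha$-split over every countable set. There is only a set of possible choices of $M'$ and $g$, so an $\infty$-split embedding satisfies (2) with $\alpha=\beta=\infty$. We will prove isomorphism from the weak condition (2), and we will refute it from the strong condition (1) for all but the strictly stable theories.

Fix models $M$ and $N$. A {\em $\gamma$-link\/} is an isomorphism $j:M'\to N'$ between countable $M'\na M$ and $N'\na N$ such that, for every $\beta<\gamma$:
\begin{itemize}
\item $j$ extends to an embedding $M\to N$ that is $\beta$-split over $M'$; and
\item $j^{-1}$ extends to an embedding $N\to M$ that is $\beta$-split over $N'$.
\end{itemize}

\begin{Lemma}\label{link}
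Suppose that $f:M\to N$ is $\gamma$-split over $A$.
\begin{enumerate}
\item If $\gamma>0$ and $M'$ is as in Definition~\ref{split}(2), then $f|_{M_1}$ is a $\gamma$-link for every $M_1\na M'$.
\item Suppose $T$ is classifiable, $A=M_0\na M$ and $fM_0\na N$. If $a\in M$ realizes a regular type of depth $\gamma$ over $M_0$, then there is $M_1\supseteq M_0a$, dominated by $a$ over $M_0$, such that $f|_{M_1}$ is a $\gamma$-link.
\end{enumerate}
\end{Lemma}

\bp (1) Only $fM_1\na N$ needs checking. Take $g:N\to M$ with $gf$ the identity on $M_1$. If a formula over $fM_1$ has a solution in $N\setminus fM_1$, then its image under $g$ has a solution in $M\setminus M_1$. Now use $M_1\na M$.

(2) Take $M'\supseteq M_0a$ as in Definition~\ref{split}(2). By Fact~\ref{nafacts}(2), choose $M_1\na M'$ containing $M_0a$ and dominated by $a$ over $M_0$. If $\gamma>0$, apply (1). If $\gamma=0$, we need only $fM_1\na N$, which is Lemma~\ref{drop}(2).
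\ep

\begin{Theorem}\label{structure}
Every classifiable theory $T$ has $\SB_{\dep(T)}$.
\end{Theorem}

\bp Suppose there is a $\dep(T)$-split embedding $M\to N$. We build decompositions $(M_\eta)$ in $M$ and $(N_\eta)$ in $N$, indexed by the same tree, together with $\delta_\eta$-links $j_\eta:M_\eta\to N_\eta$ that increase along branches. At the root, $\delta_\eta=\dep(T)$, and the link is given by Lemma~\ref{link}(1). At any other node, $M_\eta$ will be dominated over $M_{\eta^-}$ by a realization of a regular type of depth $\delta_\eta$.

Suppose $j_\eta$ has been chosen. Consider a nonorthogonality class of regular types over $M_\eta$, orthogonal to $M_{\eta^-}$ if $\eta$ is not the root, and let $\gamma$ be its depth. By the definition of $\dep(T)$, or by Lemma~\ref{drop}(1), we have $\gamma<\delta_\eta$. So there are embeddings $f\supseteq j_\eta$ and $g\supseteq j_\eta^{-1}$ that are $\gamma$-split over $M_\eta$ and $N_\eta$ respectively.

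Let $P$ be the set of realizations in $M$ of the types in this class, and let $Q$ be the set of realizations in $N$ of their images under $j_\eta$. Lemma~\ref{banach} gives bases $X\sqcup gY$ of $P$ and $fX\sqcup Y$ of $Q$. For each $a\in X$, Lemma~\ref{link}(2) gives a $\gamma$-link contained in $f$, between models dominated by $a$ and $f(a)$. For each $b\in Y$, it gives a $\gamma$-link contained in $g^{-1}$, between models dominated by $g(b)$ and $b$. These links, taken over all the classes, are the successors of $j_\eta$.

By domination, both trees are decompositions. They are also maximal. Indeed, by Fact~\ref{nafacts}(1), a further successor of $M_\eta$ would contain a regular element from one of the classes considered, independent from the basis chosen for that class. The same holds for $N_\eta$.

Both trees are independent, so $\bigcup_\eta j_\eta$ is elementary. By Fact~\ref{trees}, it extends to an embedding of $M$ into $N$, and this embedding is onto by minimality.
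\ep

\section{Split embeddings in unclassifiable theories}

We begin with a general construction from linear orders. For an Ehrenfeucht-Mostowski template with Skolem functions, $\EM(H)$ denotes the model of $T$ generated by the skeleton $(e_s:s\in H)$. The invariant used below is a gap in the skeleton, as in \cite[VIII.3]{Sh}. Ordered fields were used to obtain bi-embeddable skeletons in \cite{Goo}.

\begin{Lemma}\label{order}
Let $P(x,y)$ be a property of pairs of finite tuples in models of $T$ that is preserved by embeddings. Suppose there is a template such that, for all $H$ and all distinct $s,t\in H$, the property $P(e_s,e_t)$ holds in $\EM(H)$ if and only if $s<t$. Then there is a strongly $\infty$-split embedding between nonisomorphic models of $T$.
\end{Lemma}

\bp Let $\kappa$ be an uncountable regular cardinal larger than the language of the template. Let $J$ be the order of a $\kappa^+$-saturated real closed field. Choose an increasing sequence $(s_i)_{i<\kappa}$ in $J$ and, above it, a decreasing sequence $(t_i)_{i<\kappa}$. Let $I$ be $J$ with all the points between the two sequences removed.

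Let $H,H'\in\{I,J\}$. Every cut over a countable subset of $H'$ contains an open interval of $J$ lying in $H'$. For $H'=J$ this is saturation. For $H'=I$, a cut that contains a removed point also contains $(s_i,s_{i+1})$ for all large $i$. Every open interval of $J$ contains a copy of $J$. Hence every countable partial isomorphism from $H$ to $H'$ extends to an order embedding $H\to H'$. This has two consequences.

First, every embedding $\EM(H)\to\EM(H')$ induced by an order embedding is inverted, on any given countable set, by another embedding of the same kind. By induction, all of these are strongly $\infty$-split. Second, whether $P(\tau(\bar u),\tau'(\bar v))$ holds in $\EM(H)$ depends only on the terms $\tau,\tau'$ and the order type of $\bar u\bar v$.

Suppose that $F:\EM(I)\to\EM(J)$ is an isomorphism. There are a term $\tau$ and an unbounded $W\subseteq\kappa$ such that $F(e_{s_i})=\tau(\bar u_i)$ for all $i\in W$. Fix a finite support in $J$ for each $F(e_{s_j})$ and each $F(e_{t_j})$. Let $\bar u\in J$ realize the limit, along a uniform ultrafilter on $W$, of the order types of the $\bar u_i$ over the union of these supports. Put $c=F^{-1}(\tau(\bar u))$.

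For each $j$ there is $i>j$ in $W$ such that $\bar u_i$ and $\bar u$ have the same order type over the supports of $F(e_{s_j})$ and $F(e_{t_j})$. Since $s_j<s_i<t_j$, it follows that $P(e_{s_j},c)$ holds and $P(e_{t_j},c)$ fails. But for large $j$, the points $s_j$ and $t_j$ lie in the same cut over a finite support of $c$ in $I$. This is a contradiction.
\ep

\begin{Proposition}\label{unclass}
Suppose that $T$ is unstable, or has OTOP, or is superstable with DOP. Then there is a strongly $\infty$-split embedding between nonisomorphic models of $T$.
\end{Proposition}

\bp We obtain the template for Lemma~\ref{order} by Morley's method \cite[VII.5]{Sh}. If a structure with Skolem functions contains a sequence that is long enough in terms of the size of its language, then there is a template in which every increasing tuple from the skeleton has the type of an increasing tuple from the sequence. Any type omitted in the structure is then omitted in every $\EM(H)$.

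If $T$ is unstable, let $P$ be a formula with the order property. If $T$ has OTOP, witnessed by $r(x,y,z)$, let $P(x,y)$ say that $r(x,y,z)$ is realized. Start with a model containing a long sequence ordered by $P$. Add functions choosing a realization for each increasing pair, and a predicate $R$ for the decreasing pairs. The type $\{R(x,y)\}\cup r(x,y,z)$ is omitted, so the template is as required.

Now suppose $T$ is superstable with DOP. By \cite[X.2.2]{Sh}, there are a-models $M_1$ and $M_2$, independent over a common a-submodel $M_0$, an a-prime model $M_3$ over their union, and a regular $q\in S(M_3)$ orthogonal to both $M_1$ and $M_2$. Let $q$ be based and stationary on a finite $d$, and write $q_w$ for its conjugate over a conjugate $w$ of $d$. Choose finite $c\in M_0$, $a\in M_1$ and $b\in M_2$ such that $c$ is part of both $a$ and $b$, $ab\ind_cM_0$, and $\stp(d/ab)\vdash\tp(d/M_1M_2)$. We claim:
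\begin{equation}\label{V}
\text{if $X\supseteq b$ and $X\ind_ca$, then $d\ind_{ab}X$ and $q_d\perp X$.}
\end{equation}
By the isolation of $d$, we may move $X$ over $abd$ so that $X\ind_{ab}M_1M_2$. Then $X\ind_bM_1M_2$. As $M_3$ is dominated by $M_1$ over $M_2$, we get $X\ind_bM_3$. Both conclusions follow, since $q\perp M_2$. The same holds with $a$ and $b$ interchanged, and for every conjugate of $abd$.

Put $\mu=|M_0|+\cont$, and let $\lambda$ be large. Take realizations $a_i$ of $\tp(a/M_0)$ and $b_i$ of $\tp(b/M_0)$, for $i<\lambda$, all independent over $M_0$. Let $N_0$ be a-prime over $M_0$ and these tuples. For $k<l$, choose $d_{kl}\in N_0$ with $\tp(a_kb_ld_{kl})=\tp(abd)$. Let $N$ be a-prime over $N_0$ together with independent Morley sequences of length $\mu^+$ in the types $q_{d_{kl}}|N_0$.

Let $P(x_1x_2,y_1y_2)$ say that there is $w$ such that $\tp(x_1y_2w)=\tp(abd)$ and $q_w$ has dimension greater than $\mu$. This is preserved by embeddings, and it holds of $(a_ib_i,a_jb_j)$ in $N$ when $i<j$.

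Suppose $i>j$, and let $w\in N$ satisfy $\tp(a_ib_jw)=\tp(abd)$. By (\ref{V}), $q_w\perp M_0$. Given $k<l$, either $k\ne i$ or $l\ne j$; by symmetry assume $k\ne i$. Applying (\ref{V}) to $a_kb_ld_{kl}$ gives $d_{kl}\ind_{a_kb_l}a_ib_j$, and hence $b_jd_{kl}\ind_ca_i$. Applying it to $a_ib_jw$ then gives $q_w\perp q_{d_{kl}}$.

Choose an a-model $N'\preceq N$ of size $\mu$ that contains $M_0w$ and is closed under the construction of $N$. Then $N$ is built from $N'$ by realizing a-isolated types, types based on $M_0$, and nonforking extensions of the $q_{d_{kl}}$. So $N$ omits $q_w|N'$, and $q_w$ has dimension at most $\mu$. Thus $P$ fails on the decreasing pairs.

Expand $N$ by $\mu^+$ functions witnessing $P$ on the increasing pairs, a predicate $R$ for the decreasing pairs, and functions $g_\xi(x,y,w)$, for $\xi<\mu$, that list a maximal independent set of realizations of $q_w$ in the situation just considered. The expansion omits the type which says that $R(x,y)$ holds, that $\tp(x_1y_2w)=\tp(abd)$, and that $z$ realizes the nonforking extension of $q_w$ to $w\cup\{g_\xi(x,y,w):\xi<\mu\}$. Its language does not depend on $\lambda$, so Morley's method again gives the required template.
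\ep

For the remaining case we use the familiar union of a chain of saturated models.

\begin{Proposition}\label{strict}
If $T$ is stable but not superstable, then there is an $\infty$-split embedding between nonisomorphic models of $T$.
\end{Proposition}

\bp Choose an increasing chain of finite sets $A_n$, with union $A$, and a type $r\in S(A)$ that forks over every $A_n$. Choose an increasing chain of saturated models $M_n\supseteq A_n$ of size $\cont$ with $M_n\ind_{A_n}A$. Their union $M$ omits $r$, so it is not isomorphic to the saturated model $N$ of size $\cont$.

Call a subset of $M$ {\em bounded\/} if it lies in some $M_n$. We show by induction on $\alpha$ that every $f:M\to N$ is $\alpha$-split over every bounded countable set, and that every $g:N\to M$ with bounded image is $\alpha$-split over every countable set.

Given $f$, a bounded countable set and a finite tuple, enclose the set and the tuple in a countable $M'\na M_n$ for some $n$. Then $M'\na M$. By the saturation of $M_n$, the inverse of $f|_{M'}$ extends to an embedding $N\to M_n$. Given $g$ and any countable $N'\na N$, the set $gN'$ is bounded. By the saturation of $N$, the inverse of $g|_{N'}$ extends to an embedding $M\to N$. In both cases the induction hypothesis applies to the two maps.
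\ep

\section{The Schr\"oder-Bernstein property and depth}

Until Theorem~\ref{main}, $T$ is superstable with NDOP and $\alpha$ is an ordinal with $\dep(T)>\alpha$. We construct a strongly $\alpha$-split embedding between nonisomorphic models. Put $\mu=\cont+|\alpha|$, and call a set {\em small\/} if its size is at most $\mu$. We use the basic theory of independent trees of a-models from \cite[X.3]{Sh} and \cite{HM}. In particular, the a-prime model over such a tree is minimal among the a-models containing it.

Let $\Lambda$ be the following well-founded tree of {\em labels}. Its root has a single successor $\nu^*$, with $\rk(\nu^*)=\alpha$. Every other label $\nu$ has one successor $\nu_\beta$ for each $\beta<\rk(\nu)$, and $\rk(\nu_\beta)=\beta$.

\begin{Lemma}\label{labels}
There are small a-models $K_\nu$, for $\nu\in\Lambda$, such that for every $\nu$ other than the root:
\begin{enumerate}
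\item $K_\nu$ contains $K_{\nu^-}$ and is dominated over it by an element $a_\nu\in K_\nu$ whose type $p_\nu\in S(K_{\nu^-})$ is regular, with $\dep(p_\nu)\ge\rk(\nu)$;
\item the types $p_{\nu_\beta}$ are pairwise orthogonal and are orthogonal to $K_{\nu^-}$.
\end{enumerate}
\end{Lemma}

\bp Start with a regular type $p_{\nu^*}$ of depth at least $\alpha$ over a small a-model. Given $p_\nu$, let $a_\nu$ realize it and put $K=K_{\nu^-}[a_\nu]$. For each $\beta<\rk(\nu)$, choose a regular $q_\beta\in S(K)$, orthogonal to $K_{\nu^-}$, with $\dep(q_\beta)\ge\beta$.

For those $\beta$ with $\dep(q_\beta)>\beta$, take independent realizations $b_\beta$ of $q_\beta$, and replace $q_\beta$ by a regular type over $K[b_\beta]$ that is orthogonal to $K$ and has depth at least $\beta$. Each new type is orthogonal to all the other types, by the independence of the $b_\beta$. The types that were not replaced have distinct depths, so they too are pairwise orthogonal. Let $K_\nu$ be a-prime over $K$ and the models $K[b_\beta]$, and put $p_{\nu_\beta}=q_\beta|K_\nu$.
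\ep

A {\em labeled tree\/} is a tree $t$ with a map $\ell:t\to\Lambda$ that sends successors of $s$ to successors of $\ell(s)$. A {\em $\nu$-forest\/} is a disjoint union of labeled trees whose roots have label $\nu$. Embeddings of trees and forests are injections that preserve roots, successors and labels. Definition~\ref{split}(1) applies to them as it stands.

Suppose the root of $t$ is labeled by the root of $\Lambda$. Form an independent tree $(K_s:s\in t)$, in which $K_s$ is a copy of $K_{\ell(s)}$ and the copying maps extend one another along branches. Let $a_s$ be the copy of $a_{\ell(s)}$. For each successor $\nu$ of $\ell(s)$, let $p_{s,\nu}\in S(K_s)$ be the copy of $p_\nu$. By Lemma~\ref{labels}(2) and independence, the types $p_{s,\nu}$ are pairwise orthogonal. Write $K_t=\bigcup_{s\in t}K_s$, and let $M(t)$ be a-prime over $K_t$.

An embedding $e:t\to t'$ induces an elementary map $K_t\to K_{t'}$. A {\em lift\/} of $e$ is any extension of this map to an embedding $M(t)\to M(t')$. Lifts exist by a-primeness.

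\begin{Lemma}\label{lift}
Every lift of a strongly $\gamma$-split embedding is strongly $\gamma$-split.
\end{Lemma}

\bp First note that if $t_0$ is a subtree of $t$ and $B$ is a-atomic over $K_{t_0}$, then $\tp(B/K_{t_0})\vdash\tp(B/K_t)$. To see this, add the nodes $s$ one at a time. By domination, $K_s$ is independent over $K_{s^-}$ from the earlier nodes together with any realization of the type, so stationarity applies.

We argue by induction on $\gamma$. Let $F$ lift a strongly $\gamma$-split $e:t\to t'$, let $B\subseteq M(t)$ be countable, and let $\beta<\gamma$. Choose a countable subtree $t_0$ such that $B$ is a-atomic over $K_{t_0}$. Take a strongly $\beta$-split $e':t'\to t$ such that $e'e$ is the identity on $t_0$. By the first paragraph, the map $K_{t'}\to K_t$ induced by $e'$, together with $F^{-1}|_{FB}$, is elementary. By minimality, $M(t')$ is a-prime over $K_{t'}\cup FB$. So this map extends to a lift of $e'$, which inverts $F$ on $B$ and is strongly $\beta$-split by induction.
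\ep

Choose cardinals $\lambda_\nu>\mu^+$, for $\nu\in\Lambda$, so that the sets $\{\lambda_\nu,\lambda_\nu^+\}$ are pairwise disjoint. We define $\nu$-forests $X_\nu\subseteq Y_\nu$ by induction on $\rk(\nu)$.

If $\rk(\nu)=0$, they consist of $\lambda_\nu$ and $\lambda_\nu^+$ points respectively. Otherwise, let $\tau$ be the tree that has a root labeled $\nu$ and the forests $X_{\nu_\beta}$, for $\beta<\rk(\nu)$, above that root. Let $\tau_\beta\supseteq\tau$ be the same tree with $Y_{\nu_\beta}$ in place of $X_{\nu_\beta}$, for the one index $\beta$. Both $X_\nu$ and $Y_\nu$ contain $\lambda_\nu$ copies of every $\tau_\beta$. In addition, $X_\nu$ contains $\mu^+$ copies of $\tau$, and $Y_\nu$ contains $\mu^{++}$ copies.

\begin{Lemma}\label{forests}
$X_\nu\not\cong Y_\nu$, and the inclusion $X_\nu\to Y_\nu$ is strongly $\rk(\nu)$-split.
\end{Lemma}

\bp This is clear in rank $0$. In positive rank, the induction hypothesis shows that $\tau\not\cong\tau_\beta$ and that the inclusion $\tau\to\tau_\beta$ is strongly $\beta$-split. Counting the copies of $\tau$ gives $X_\nu\not\cong Y_\nu$.

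Let $Z,Z'\in\{X_\nu,Y_\nu\}$. We show by induction on $\delta\le\rk(\nu)$ that an embedding $e:Z\to Z'$ is strongly $\delta$-split provided that it is so as a map from each component to the corresponding component of $Z'$. The inclusion is such an embedding, so this suffices.

Given $\beta<\delta$ and a countable $B\subseteq Z$, define $e':Z'\to Z$ as follows. On the countably many components that meet $eB$, use strongly $\beta$-split local inverses. Map the other components to distinct unused components of $Z$, sending each copy of a $\tau_{\beta'}$ isomorphically onto a copy of $\tau_{\beta'}$, and each copy of $\tau$ into a copy of $\tau_\beta$ by the inclusion. There is room for this because $\lambda_\nu\ge\mu^{++}$. The map $e'$ is strongly $\beta$-split on each component, and hence strongly $\beta$-split.
\ep

Let $t\subseteq t'$ be obtained by placing a root below $X_{\nu^*}$ and $Y_{\nu^*}$. By the last two lemmas, there is a strongly $\alpha$-split embedding $M(t)\to M(t')$. The next proof is a version of the quasi-isomorphism method of \cite[X.5]{Sh} and \cite{HM}.

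\begin{Lemma}\label{noniso}
$M(t)\not\cong M(t')$.
\end{Lemma}

\bp Suppose otherwise. Identify the two models with a single model $M$, and use primes for the data coming from $t'$. By closing off in $\omega$ steps, any small set of nodes can be included in small subtrees $t_0\subseteq t$ and $t'_0\subseteq t'$ for which there is a small a-model $M_0\preceq M$ that contains both $K_{t_0}$ and $K'_{t'_0}$ and is a-atomic over each.

Let $E$ be the set of $a_s$ with $s$ minimal in $t\setminus t_0$. As in the proof of Lemma~\ref{lift}, $E$ is independent over $M_0$ and $K_s\ind_{K_{s^-}}M_0$ for each such $s$. The union of the models $K_u$ with $u\ge s$ is dominated by $a_s$ over $M_0$. By minimality, $M$ is a-prime over $M_0\cup K_t$, so it is dominated by $E$ over $M_0$. Thus $E$ is a maximal independent set of realizations of regular types over $M_0$ in $M$. The same holds for the corresponding set $E'$. Hence $E$ and $E'$ have equally many members in each nonorthogonality class.

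If $\nu$ is a successor of $\ell(s)$, then $s$ has $\lambda_\nu$ or $\lambda_\nu^+$ successors labeled $\nu$. Taking $s\in t_0$, we see that $p_{s,\nu}$ is nonorthogonal to exactly one of the primed types. By the choice of the cardinals, that type is $p'_{r,\nu}$ with the same label $\nu$, and $r$ has as many successors labeled $\nu$ as $s$ does. We then write $(s,\nu)\sim(r,\nu)$.

We prove by induction on $\rk(\nu)$ that if $(s,\nu)\sim(r,\nu)$, then the $\nu$-forests above $s$ and above $r$ are isomorphic. In rank $0$ this has just been shown. In positive rank, choose $M_0$ as above with $s\in t_0$ and $r\in t'_0$.

Let $u\notin t_0$ be a successor of $s$ labeled $\nu$. Let $\rho$ be any successor of $\nu$, and suppose $(u,\rho)\sim(v,\rho)$, so that $v$ also has label $\nu$. Since $p_{u,\rho}\perp K_s$, we have $p_{u,\rho}\perp M_0$, and therefore $v\notin t'_0$. Let $v_1\le v$ be minimal outside $t'_0$.

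If $a_u$ and $a'_{v_1}$ were independent over $M_0$, domination would give $K_u\ind_{M_0}K'_v$. Then $p_{u,\rho}\perp K'_v$, a contradiction. So $a_u$ and $a'_{v_1}$ fork over $M_0$, and their types are nonorthogonal. This forces $v_1$ to be a successor of $r$ labeled $\nu$. As $v$ has the same label, $v_1=v$.

Since $a_u$ has weight one over $M_0$, it forks with at most one member of $E'$. So $v$ does not depend on $\rho$. By symmetry, $u\mapsto v$ is a bijection from the successors of $s$ labeled $\nu$ outside $t_0$ onto the successors of $r$ labeled $\nu$ outside $t'_0$. By induction, the trees above $u$ and above $v$ are isomorphic. Each isomorphism type of component of $X_\nu$ or $Y_\nu$ occurs more than $\mu$ times, so the small sets of omitted components do not matter. This completes the induction.

Taking $s$ to be the root and $\nu=\nu^*$ gives $X_{\nu^*}\cong Y_{\nu^*}$, contrary to Lemma~\ref{forests}.
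\ep

\begin{Theorem}\label{main}
Let $T$ be a countable complete theory with infinite models, and let $\alpha$ be an ordinal or $\infty$. The following are equivalent:
\begin{enumerate}
\item $T$ has $\SB_\alpha$;
\item $T$ is not strictly stable, and $M\cong N$ whenever there is a strongly $\alpha$-split embedding $M\to N$;
\item $T$ is classifiable and $\dep(T)\le\alpha$.
\end{enumerate}
\end{Theorem}

\bp $3\Rightarrow1$ is Theorem~\ref{structure}.

$1\Rightarrow2$: Use Proposition~\ref{strict} and the fact that strongly $\alpha$-split embeddings are $\alpha$-split.

$2\Rightarrow3$: By Proposition~\ref{unclass}, $T$ is stable, and hence superstable. By the same proposition it has NDOP and NOTOP. If $\alpha$ is an ordinal and $\dep(T)>\alpha$, then Lemmas~\ref{lift}, \ref{forests} and \ref{noniso} contradict (2).
\ep

Combining this with Shelah's computation of the number of models (see \cite[Section 2]{HHL}) gives the following form of the Main Gap.

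\begin{Corollary}
$T$ is classifiable if and only if it has $\SB_\infty$. It has fewer than $2^\kappa$ models of size $\kappa$, for some uncountable $\kappa$, if and only if it has $\SB_\alpha$ for some ordinal $\alpha$. In that case the least such $\alpha$ is the countable ordinal $\dep(T)$.
\end{Corollary}

\begin{Question}
Does every countable strictly stable theory admit a strongly $\infty$-split embedding between nonisomorphic models? If so, the first clause of Theorem~\ref{main}(2) can be dropped.
\end{Question}

\begin{thebibliography}{99}

\bibitem{Ban} S. Banach, {\em Un th\'eor\`eme sur les transformations biunivoques}, Fund. Math. {\bf 6} (1924).

\bibitem{Fuchs} L. Fuchs, {\em Infinite Abelian Groups}, vols. I and II, Academic Press, 1970 and 1973.

\bibitem{Goo} J. Goodrick, {\em When does elementary bi-embeddability imply isomorphism?}, arXiv:0705.1849.

\bibitem{GL1} J. Goodrick and M. C. Laskowski, {\em The Schr\"oder-Bernstein property for weakly minimal theories}, arXiv:0912.1363.

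\bibitem{GL2} J. Goodrick and M. C. Laskowski, {\em The Schr\"oder-Bernstein property for $a$-saturated models}, arXiv:1202.6535.

\bibitem{HM} L. Harrington and M. Makkai, {\em An exposition of Shelah's ``Main Gap''}, Notre Dame J. Formal Logic {\bf 26} (1985).

\bibitem{HHL} B. Hart, E. Hrushovski and M. C. Laskowski, {\em The uncountable spectra of countable theories}, Ann. of Math. {\bf 152} (2000), 207--257.

\bibitem{Joo} A. Jo\'o, {\em A Cantor-Bernstein theorem for infinite matroids}, arXiv:2009.08439.

\bibitem{LU} M. C. Laskowski and D. S. Ulrich, {\em Equivalents of NOTOP}, arXiv:2505.00844.

\bibitem{Nur} T. A. Nurmagambetov, {\em Characterization of $\omega$-stable theories with a bounded number of dimensions}, Algebra i Logika {\bf 28} (1989).

\bibitem{Pil} A. Pillay, {\em Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Prest} M. Prest, {\em Model Theory and Modules}, Cambridge University Press, 1988.

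\bibitem{Sh} S. Shelah, {\em Classification Theory}, second edition, North-Holland, 1990.

\bibitem{SB} S. Shelah and S. Buechler, {\em On the existence of regular types}, Ann. Pure Appl. Logic {\bf 45} (1989).

\bibitem{SU} S. Shelah and D. Ulrich, {\em Torsion-free abelian groups are consistently $a\Delta^1_2$-complete}, arXiv:1804.08152.

\bibitem{Ul} D. Ulrich, {\em Borel complexity and the Schr\"oder-Bernstein property}, arXiv:1810.00493.

\end{thebibliography}

\end{document}
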